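\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}
\title{A Short Proof of Pham's Counterexample\\ to the Huneke--Wiegand Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pham found a Gorenstein numerical semigroup ring, defined over an arbitrary field, with a nonprincipal ideal whose tensor product with its dual has no torsion. We give a short proof of his theorem that can be checked by hand. The Gorenstein property and the absence of torsion both follow from one covering lemma, whose proof consists of five small sums and an induction. There is no need to compute the semigroup beforehand, or to find generators for a dual or colon ideal.
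\end{abstract}

{\small\noindent\textbf{2020 Mathematics Subject Classification.} 13C12, 13H10, 20M14.\\
\textbf{Keywords.} Huneke--Wiegand conjecture, symmetric numerical semigroup, torsion, sumset.}

\section{Introduction}
Let $M$ be a finitely generated torsion-free module over a Gorenstein local domain $R$ of dimension one. Huneke and Wiegand~\cite{HW} conjectured that $M\otimes_R\Hom_R(M,R)$ has nonzero torsion unless $M$ is free. Counterexamples were found in 2026 by Pham~\cite{Pham} and by Christensen, Gerko, and Iyengar~\cite{CGI}. We reprove Pham's theorem, for the same ring and ideal and over every field.

Intervals consist of integers, and $X+Y=\{x+y:x\in X,\ y\in Y\}$. Put
\[
 P=\{56,57,58,63,64\},\qquad Q=\{73,75,76,79,81,82,83\}.
\]
Pham's semigroup $\Gamma$ is the additive monoid generated by
\begin{equation}\label{eq:G}
 G=P\cup[70,83]\cup(14+Q),\qquad 14+Q=\{87,89,90,93,95,96,97\}.
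\end{equation}

\begin{theorem}[{Pham~\cite[Theorem~1.1]{Pham}}]\label{thm:main}
For a field $k$, let $R$ be the localization of $A=k[t^\Gamma]$ at the ideal $\m$ spanned by its nonconstant monomials, and let $I=(t^{56},t^{70})R$. Then $R$ is a Gorenstein local domain of dimension one, $I$ is torsion-free of rank one but not free, and $I\otimes_R\Hom_R(I,R)$ is torsion-free. Hence the Huneke--Wiegand conjecture fails.
\end{theorem}

The proof rests on the inclusion
\begin{equation}\label{eq:core}
 S\subseteq E+E,
\end{equation}
where
\begin{equation}\label{eq:ES}
\begin{split}
 E&=\{n\in\Gamma:n+14\in\Gamma\},\\
 S&=\bigl\{n\geq112:181-n\notin P\cup\{0,14,28\}\bigr\}\\
  &=[112,\infty)\setminus\{117,118,123,124,125,153,167,181\}.
\end{split}
\end{equation}
Section~\ref{sec:semigroup} proves this inclusion directly from the generators and draws two consequences. The first is that $\Gamma$ is symmetric, which gives the Gorenstein property in Section~\ref{sec:ring}. The second is that every three-term progression of step $14$ in $\Gamma$ is a sum of two two-term progressions, which gives torsion-freeness in Section~\ref{sec:tensor}. Only textbook commutative algebra is assumed. Sections~\ref{sec:comparison} and~\ref{sec:provenance} compare the argument with earlier ones and record what it takes from them.

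\section{The semigroup and the covering lemma}\label{sec:semigroup}
\begin{lemma}[Covering lemma]\label{lem:cover}
Every element of $S$ is a sum of two elements of $E$.
\end{lemma}
\begin{proof}
Both $14+P$ and $Q$ lie in $[70,83]$, so~\eqref{eq:G} shows that $P\cup Q\subseteq E$. The elements of $S$ below $168$ are covered by the following sums of subsets of $P\cup Q$:
\begin{equation}\label{eq:sums}
\begin{aligned}
 P+P&=[112,116]\cup[119,122]\cup[126,128],\\
 Q+[56,58]&=[129,141],\\
 \{79,81,83\}+[63,64]&=[142,147],\\
 \{73,75,76\}+[75,76]&=[148,152],\\
 Q+[81,83]&=[154,166].
\end{aligned}
\end{equation}
The second and fifth sums are intervals because consecutive elements of $Q$ differ by at most $3$.

Now let $n\in S$ with $n\geq168$, and argue by induction. Consecutive elements of $S$ also differ by at most $3$, except for the step from $122$ to $126$. Since $n-56\geq112$ and $n-56\neq125$, one of $n-56$, $n-57$, $n-58$ belongs to $S$. By induction it belongs to $E+E$, which is contained in $E$. As $[56,58]\subseteq E$, we get $n\in E+E$.
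\end{proof}

We need two observations about small integers. The only elements of $\Gamma$ below $112=2\cdot56$ are $0$ and the generators. Also, the reflection $n\mapsto181-n$ carries $G\cap[70,111]$ onto
\[
 N=\{84,85,86,88,91,92,94\}\cup[98,111],
\]
which is its complement in $[70,111]$. In particular, $N$ does not meet $\Gamma$.

\begin{proposition}\label{prop:symmetry}
For every $n\in\ZZ$, exactly one of $n$ and $181-n$ lies in $\Gamma$.
\end{proposition}
\begin{proof}
To see that at most one does, we show that $181\notin\Gamma$. It would have to be a sum of two or three generators. Two summands would both lie in $[84,97]$, and the reflection of a generator in this range lies in $N$. Three summands would each be at most $181-112=69$. They would thus lie in $P$ and be congruent to $0$, $1$, or $2$ modulo $7$. Since $181\equiv6\pmod 7$, all three would equal $58$, but $3\cdot58\neq181$.

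To see that at least one does, we may assume $n\geq91$. If $n\leq111$, then either $n\in G$, or $n\in N$ and $181-n\in G$. If $n\in S$, then $n\in\Gamma$ by Lemma~\ref{lem:cover}. In the remaining cases, either $181-n\in P\cup\{0\}\subseteq\Gamma$, or $n$ is one of $153=70+83$ and $167=70+97$.
\end{proof}

\begin{proposition}\label{prop:split}
If $n$, $n+14$, and $n+28$ lie in $\Gamma$, then $n\in E+E$.
\end{proposition}
\begin{proof}
We have $n\neq0$ because $14\notin\Gamma$, and $n\notin P$ because $28+P\subseteq N$. If $n\in[70,97]$, then $n+14$ or $n+28$ lies in $[98,111]\subseteq N$, which is also impossible. Hence $n\geq112$. Since $181\notin\Gamma$, the number $181-n$ is neither an element of $P$ nor one of $0,14,28$. So $n\in S$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{The local ring and the ideal}\label{sec:ring}
\begin{proposition}\label{prop:ring}
The local domain $R$ is Gorenstein of dimension one. The ideal $I$ is torsion-free of rank one and is not free.
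\end{proposition}
\begin{proof}
Since $k[t^{56}]\subseteq A\subseteq k[t]$, the domain $A$ is finite over $k[t^{56}]$. Thus $R$ is a Noetherian local domain of dimension one, and is therefore Cohen--Macaulay. A Cohen--Macaulay local ring is Gorenstein if its quotient by some parameter ideal has a one-dimensional socle~\cite[Theorem~18.1]{Matsumura}.

The graded algebra $A/t^{56}A$ has as a basis the $t^n$ with $n\in\Gamma$ and $n-56\notin\Gamma$. By Proposition~\ref{prop:symmetry}, these are the $t^n$ with both $n$ and $237-n$ in $\Gamma$. The algebra is therefore finite-dimensional and local, so it equals $R/t^{56}R$. The basis contains $1$, and hence $t^{237}$. No other basis monomial $t^n$ is in the socle, since multiplying it by $t^{237-n}\in\m$ gives $t^{237}$. The socle is nonzero and graded, so it is $kt^{237}$, and $R$ is Gorenstein.

Any nonzero ideal of a domain is torsion-free of rank one. For $I_A=(t^{56},t^{70})A$ we have $\m I_A\subseteq t^{112}k[t]$, so $t^{56}$ and $t^{70}$ are linearly independent in $I_A/\m I_A=I/\m I$. Thus $I$ is not cyclic, and so it is not free.
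\end{proof}

\section{A direct proof of torsion-freeness}\label{sec:tensor}
Put
\[
 z=t^{14},\qquad J=A+Az=t^{-56}I_A,\qquad H=\{h\in A:zh\in A\}.
\]
An $A$-linear map $f\colon J\to A$ is multiplication by $f(1)$, because $t^{56}f(z)=f(t^{70})=t^{70}f(1)$. This identifies $\Hom_A(J,A)$ with $H$. Note that $t^e\in H$ for every $e\in E$.

\begin{proposition}\label{prop:injective}
The multiplication map $J\otimes_AH\to A$ is injective.
\end{proposition}
\begin{proof}
An element of the kernel has the form $1\otimes a+z\otimes b$, with $a,b\in H$ and $a+zb=0$. Then $b$, $zb$, and $z^2b=-za$ lie in $A$. So each monomial $t^n$ occurring in $b$ has $n,n+14,n+28\in\Gamma$, and Proposition~\ref{prop:split} gives $t^n=uv$ with $u,v\in H$. Both $u$ and $zu$ belong to $A$ and can be moved across the tensor sign:
\[
 z\otimes uv=zu\otimes v=1\otimes zuv.
\]
Summing over the terms of $b$ gives $z\otimes b=1\otimes zb$. The element is therefore $1\otimes(a+zb)=0$.
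\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $J_\m\cong I$. Since $J$ is finitely presented, we also have $H_\m\cong\Hom_R(I,R)$. Localizing the map in Proposition~\ref{prop:injective} thus embeds $I\otimes_R\Hom_R(I,R)$ in the domain $R$, so this module is torsion-free. Proposition~\ref{prop:ring} supplies the other assertions.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}
Pham~\cite{Pham} proves torsion-freeness in three ways: by the rigidity and colon criteria of Huneke, Iyengar, and Wiegand~\cite{HIW}, by Leamer's torsion formula~\cite{Leamer}, and by a computer check of tensor graphs. The second is the closest to ours. It first determines $\Gamma$ and reads symmetry from the resulting lists. It then determines $E$ and $E\cap(14+E)$, and shows that they are generated over $\Gamma$ by a $12$-element set $B$ and a $49$-element set $X$. Finally it checks that $14+B+B=X$.

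We reverse this order. Sums of elements of $E$ lie again in $E$, so the sums in~\eqref{eq:sums} drive their own induction. They also lie in $\Gamma$, so the same covering proves symmetry. This removes three of the four sumset computations in the earlier proof, namely the three largest, and leaves one inclusion of the fourth. Table~\ref{tab:comparison} summarizes the difference.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & \cite[Sections~2--4]{Pham} & Present proof\\
\midrule
Symmetry of $\Gamma$ & compute $G+G$ up to $181$ ($26\times26$) & from the covering lemma\\
Generators of $E$ & compute $B+G$ ($12\times26$) & not needed\\
Generators of $E\cap(14+E)$ & compute $X+G$ ($49\times26$) & not needed\\
Sums from $B$ & $49$ decompositions; all $78$ pairs & the five lines of~\eqref{eq:sums}\\
Large exponents & three tail arguments & one induction\\
Tensor product & formula for the torsion submodule & one balancing identity\\
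\bottomrule
\end{tabular}
\caption{The steps of the two proofs. Parentheses give the sizes of the sets added.}\label{tab:comparison}
\end{table}

Garc\'ia-S\'anchez, Jafari, and Ojeda~\cite[Theorem~3.4]{GJO} give a test that applies to every two-generated monomial ideal of a numerical semigroup ring. It starts from the Ap\'ery set and compares two thresholds in each residue class modulo the multiplicity, here $56$. Their Proposition~6.2 also gives a certificate for Pham's example; the step-by-step comparison above does not cover that certificate. Our argument treats only this example, and uses no thresholds.

Christensen, Gerko, and Iyengar~\cite[Example~3.3]{CGI} work with a different ring, built from a field extension of $\QQ$ of degree $24$. Their verification includes showing that $21$ products span a prescribed $21$-dimensional subspace, for which they supply Macaulay2 code. It disproves the conjecture but does not address the ring in Theorem~\ref{thm:main}.

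\section{Verification and provenance}\label{sec:provenance}
All the arithmetic used in the proof appears in the text, and no step depends on a computer.

The example is Pham's. So is the fact expressed by~\eqref{eq:sums}: his set $B$ is $P\cup Q$, and the five sums prove one inclusion of his identity $B+B=C$. The exclusion of $181$ by counting summands follows his Lemma~2.1, with a congruence in place of an enumeration. The socle argument is the standard proof of one direction of Kunz's theorem~\cite{Kunz}, and a version of it appears in~\cite[Proposition~2.4]{Pham}. The link between torsion and the splitting of three-term progressions is due to Leamer~\cite{Leamer} and to Garc\'ia-S\'anchez and Leamer~\cite[Remark~15]{GL}; Proposition~\ref{prop:injective} is a direct proof of the direction needed here. What this note adds is the inductive covering lemma and its use for both halves of the theorem.

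\end{document}
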